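\documentstyle[12pt,amssymb]{article}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\def\QQ{{\Bbb Q}}
\def\CC{{\Bbb C}}
\def\rest{\!\upharpoonright\!}
\def\cat{{}^\frown}
\def\bin{2^{<\kappa}}
\def\pf{\noindent{\bf Proof:} }
\def\eop{\hfill$\Box$\medskip}

\title{Continuous Families of End Extensions and Partitions of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An inaccessible $\kappa$ is weakly compact after adding a Cohen subset
exactly when the end elementary extensions of each $(V_\kappa,\in,S)$ can
be chosen continuously along a comeager set. We show that this
one-dimensional property implies the Halpern--L\"auchli theorem at
$\kappa$ in every finite dimension, in its tail cone form. It also implies
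that the saturated linear order and the saturated graph of size $\kappa$
have finite big Ramsey degrees. These theorems were previously obtained
from hypermeasurable cardinals. They turn out to be equiconsistent with a
weakly compact cardinal and compatible with GCH, and they can be forced at
any unfoldable cardinal. The tail cone theorem and Shelah's relation for
pairs fail in $L$ at every inaccessible.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

Throughout, $\kappa$ is strongly inaccessible, and {\bf small} means of
size less than $\kappa$. An elementary extension of $(V_\kappa,\in,S)$ is
an {\bf end elementary extension}, or {\bf eee}, if no old set acquires a
new element. Weak compactness amounts to the existence of a proper
well-founded eee for each $S\subset V_\kappa$ (see [KeSi 71]).

Villaveces [Vi 98] defined the {\bf unfoldable} cardinals by demanding eees
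of arbitrary height. He used them to examine the border between hypotheses
compatible with $V=L$ and those that produce indiscernibles. He also asked
how they behave under forcing, and singled out the addition of one Cohen
subset of $\kappa$ as the test case. Hamkins [Ham 01] proved that any
unfoldable cardinal can be made to pass this test. Let
$\CC=Add(\kappa,1)$, and call $\kappa$ {\bf Cohen-indestructible} if $\CC$
forces that $\kappa$ is weakly compact.

We determine what Cohen-indestructibility says about eees. We then use the
answer to bring a family of partition theorems down to the weak side of
that border.

\medskip
The theorems in question descend from that of Halpern and L\"auchli
[HaLa 66]. Write $X\to(X)^n_{\sigma,N}$ if each colouring of the
$n$-element subsets of $X$ with $\sigma$ colours takes at most $N$ values
on some copy of $X$. Let $\QQ_\kappa$ and $R_\kappa$ be the saturated dense
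linear order without endpoints and the saturated random graph of size
$\kappa$.

Shelah [Sh 91] proved a Halpern--L\"auchli theorem at cardinals that are
measurable after many Cohen subsets are added, and deduced
$\QQ_\kappa\to(\QQ_\kappa)^2_{\sigma,2}$ for $\sigma<\kappa$. Under a
hypothesis of this kind, D\v zamonja, Larson and Mitchell
[DzLaMi 09a, 09b] determined the finite degrees $N$ for $\QQ_\kappa$ and
$R_\kappa$. Dobrinen and Hathaway [DoHa 17] obtained the theorem for $d$
trees from a $(\kappa+d)$-strong cardinal. Zhang [Zh 19] proved the tail
cone version, which treats $\kappa$ colourings at once. Dobrinen and
Shelah [DoSh 22] refuted weak versions at non-Mahlo inaccessibles and, in
$L$, at inaccessibles that are not weakly compact.

The positive results in general dimension adapt Harrington's forcing
proof. They apply the Erd\H os--Rado theorem to names for more than
$\kappa^+$ generic branches, all measured by one ultrafilter. So they pass
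through a measurable cardinal at which GCH fails. How much of this
strength is needed is a recurring question in that literature, and to our
knowledge it has remained open. Our main result is the following.

\medskip\noindent
{\bf Theorem~\ref{main}.} {\it The following are equivalent: $\kappa$ is
Cohen-indestructible; every $(V_\kappa,\in,S)$ has a continuous family of
eees; every family of at most $\kappa$ colourings of a tree, of bounded
finite arity, has a canonisation.}

\medskip\noindent
The terms are defined in Section 1. The proof uses one generic branch for
each dimension, and needs neither a measurable cardinal nor the
Erd\H os--Rado theorem. At every Cohen-indestructible $\kappa$ we deduce
the tail cone theorem for any finite number of trees
(Corollary~\ref{product}), finite degrees for $\QQ_\kappa$ and $R_\kappa$
(Corollary~\ref{degrees}), and Shelah's relation for pairs
(Theorem~\ref{pairs}). Section 4 justifies the table below, where
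`strength' means the exact consistency strength of the statement holding
at some inaccessible.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & strength & in $L$ \\
\hline
tail cone theorem, all dimensions & weakly compact & always fails \\
$\QQ_\kappa\to(\QQ_\kappa)^2_{\sigma,2}$ for $\sigma<\kappa$
 & weakly compact & always fails \\
finite degrees for $\QQ_\kappa$, $R_\kappa$ & weakly compact & ? \\
\hline
\end{tabular}
\end{center}

For the Halpern--L\"auchli theorem with a single colouring we obtain only
the upper bound of a weakly compact cardinal. We do not recompute the
exact degrees for $n>2$.

Some ingredients are old. Using a tail cone theorem in one dimension to
attack the next is familiar from the countable case. Zhang uses this idea
at uncountable cardinals and, as we recall, obtains some cases of low
dimension from weaker hypotheses. What is new is an induction that carries
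the full canonisation through all dimensions. The passage from levels to
finite configurations in Section 3 follows Milliken [Mi 79] and Shelah.

\section{Continuous Families of End Extensions.}
\subsection{Cluster points and types.}

Let $|Z|\leq\kappa$, and let $0<\sigma_z<\kappa$ for $z\in Z$. A {\bf
cluster point} of a sequence $\langle f_\beta:\beta<\kappa\rangle$ in
$\prod_{z\in Z}\sigma_z$ is a function that agrees, on each small subset
of $Z$, with $f_\beta$ for unboundedly many $\beta$.

\begin{lemma}\label{cluster}
If $\kappa$ is weakly compact, every such sequence has a cluster point. If
$Z'\subset Z$, every cluster point of the restrictions to $Z'$ extends to
a cluster point of the sequence.
\end{lemma}

\pf We may assume $Z=\kappa$. The proper initial segments shared by
unboundedly many $f_\beta$ form a $\kappa$-tree, and a cofinal branch is a
cluster point. Given a cluster point $g$ on $Z'$, choose
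$\beta_\gamma\geq\gamma$ such that $f_{\beta_\gamma}$ agrees with $g$ on
$Z'\cap\gamma$. Any cluster point of
$\langle f_{\beta_\gamma}:\gamma<\kappa\rangle$ is as required. \eop

A Cohen-indestructible cardinal is weakly compact: a descending
$\kappa$-sequence of conditions that decides a name for a branch through a
ground model tree produces a branch in the ground model.

The next lemma is the usual source of well-founded eees. Formulas may have
parameters from $V_\kappa$, and we identify well-founded models with their
transitive collapses.

\begin{lemma}\label{types}
Let ${\cal A}=(V_\kappa,\in,S)$ have definable Skolem functions. Let $p$ be
a complete $1$-type over $\cal A$ whose small subsets are all realised in
$\cal A$. Then $p$ is realised in a well-founded eee of $\cal A$.
\end{lemma}

\pf Take the model generated by $V_\kappa$ and a realisation $a$ of $p$.
Its elements have the form $f(a)$ with $f$ definable. An infinite
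descending sequence would give a countable subset of $p$ not realised in
$\cal A$. If $f(a)$ were a new element of $b\in V_\kappa$, the formulas
$f(v)\in b$ and $f(v)\neq c$, for $c\in b$, would be a small subset of $p$
not realised in $\cal A$. \eop

Give $2^\kappa$ the topology with basic open sets
$[t]=\{x:t\subset x\}$, $t\in\bin$. A set is {\bf comeager} if it contains
an intersection of $\kappa$ dense open sets. Comeager sets are dense.

\begin{definition}
A {\bf continuous family of eees} of ${\cal A}=(V_\kappa,\in,S)$ is a
family $\langle({\cal B}_x,a_x):x\in Y\rangle$, with $Y\subset2^\kappa$
comeager, such that
\begin{description}
\item[ i ] ${\cal B}_x$ is a well-founded eee of $\cal A$, and
$a_x\in{\cal B}_x$ is a binary sequence extending $x$;
\item[ ii ] for each formula $\varphi(v)$, the truth value of
$\varphi(a_x)$ in ${\cal B}_x$ is a locally constant function of $x\in Y$.
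\end{description}
\end{definition}

Weak compactness provides a pair as in {\bf i} for each $x$ separately.
The content of the definition lies in {\bf ii}.

\subsection{Canonisations.}

A {\bf tree} is a nonempty $T\subset\kappa^{<\kappa}$ that is closed under
initial segments and unions of small chains, has small levels $T(\alpha)$,
and has two incomparable extensions of each node. We write $|t|$ for the
length of $t$. As forcing notions, with longer nodes stronger, $T$ and
$T\times T$ are both equivalent to $\CC$.

A {\bf colouring} of arity $m$ is a function $c:T^m\to\sigma$ with
$0<\sigma<\kappa$. A {\bf reading} of arity $m$ is a partial function
$\pi$ on $T^m$ whose domain is dense in the product order, and such that
$\pi(\vec t\,)=\varepsilon$ implies $\pi(\vec s\,)=\varepsilon$ whenever
$\vec s$ extends $\vec t$ coordinatewise. The assertion
$\pi(\vec t\,)=\varepsilon$ includes that $\pi(\vec t\,)$ is defined.
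Colourings and readings of arity $0$ are constants.

\begin{fact}\label{decide}
Given a small set of readings and a small indexed family of nodes, the
nodes can be extended so that each reading is defined at every tuple, of
its arity, of nodes with distinct indices.
\end{fact}

To see this, treat the requirements one at a time and take unions at limit
stages.

\begin{definition}\label{canon}
Let $c_i$ be a colouring of arity $n_i$ for $i\in I$, where
$|I|\leq\kappa$. Readings $\pi_i$ of the same arities form a {\bf
canonisation} of this family if the following holds. For every small
$J\subset I$ and every sequence $\langle t_\nu:\nu<\mu\rangle$ of nodes
with $\mu<\kappa$, there are nodes $s_\nu\supset t_\nu$ of strictly
increasing lengths such that, for $i\in J$ and $\nu_1<\dots<\nu_{n_i}$,
$$\pi_i(t_{\nu_1},\dots,t_{\nu_{n_i}})=\varepsilon\quad\Longrightarrow\quad
c_i(s_{\nu_1},\dots,s_{\nu_{n_i}})=\varepsilon.$$
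We say that the $s_\nu$ {\bf realise} the $t_\nu$ for $J$. The statement
$C_n(T)$ says that every family of at most $\kappa$ colourings of $T$, of
arities at most $n$, has a canonisation.
\end{definition}

\begin{theorem}\label{main}
The following are equivalent.
\begin{description}
\item[ i ] $\kappa$ is Cohen-indestructible.
\item[ ii ] $C_n(T)$ holds for every tree $T$ and every $n<\omega$.
\item[ iii ] $C_1(\bin)$ holds.
\item[ iv ] Every $(V_\kappa,\in,S)$ has a continuous family of eees.
\end{description}
\end{theorem}

The implication from {\bf i} to {\bf ii} occupies Section 2, and {\bf ii}
trivially implies {\bf iii}.

\medskip\noindent
{\bf Proof that iii implies iv:} We may assume that $S$ codes a
well-ordering of $V_\kappa$. Let $c_\varphi(s)$ be the truth value of
$\varphi(s)$, and let the $\pi_\varphi$ canonise these colourings. The set
$Y$ of those $x$ that have an initial segment in the domain of each
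$\pi_\varphi$ is comeager. For $x\in Y$, let $p_x$ consist of the
$\varphi$ such that $\pi_\varphi(x\rest\beta)=1$ for large $\beta$.

Given a small set of formulas, all their readings are defined at
$x\rest\beta$ for large $\beta$. Some node extending $x\rest\beta$ then
gives these formulas the truth values so read. Hence $p_x$ is a complete
type whose small subsets are realised, and it says that $v$ is a binary
sequence extending each $x\rest\beta$. Lemma~\ref{types} provides
$({\cal B}_x,a_x)$. Continuity follows from the definition of $p_x$. \eop

\noindent
{\bf Proof that iv implies i:} Take $\CC=\bin$. It preserves
inaccessibility, so it suffices to find a name for a cofinal branch
through $\dot R$, where $\dot R$ is forced to be a downward closed subset
of $\bin$ of height $\kappa$. For each $s\in\bin$ choose $s^*\supset s$
and $b_s\in2^{|s|}$ such that $s^*$ forces $b_s\in\dot R$. Let $S$ code
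$s\mapsto b_s$, and take a continuous family. For $x\in Y$, let
$b(x)\in2^\kappa$ be the restriction to $\kappa$ of $b_{a_x}$, as computed
in ${\cal B}_x$.

Fix $\beta<\kappa$. Small intersections of neighbourhoods of a point are
neighbourhoods, so $b(x)\rest\beta$ is locally constant. Thus the
conditions $t$ such that $b(x)\rest\beta$ has a constant value $b$ on
$Y\cap[t]$ are dense.

Such a $t$ forces $b\in\dot R$. Indeed, given $t'\supset t$, pick
$x\in Y\cap[t']$. In ${\cal B}_x$ there is an $s\supset t'$ with
$b\subset b_s$, namely $a_x$. By elementarity there is such an $s$ in
$V_\kappa$, and $s^*$ forces $b\in\dot R$. Since $Y$ is dense, the values
$b$ attached to comparable conditions cohere. So a generic filter
assembles them into a cofinal branch. \eop

\section{Raising the Dimension.}

Fix a tree $T$, and write $C_n$ for $C_n(T)$. The statement $C_0$ is
trivial.

\subsection{Extending a canonisation.}

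\begin{lemma}\label{extend}
Suppose that $\kappa$ is weakly compact and $C_n$ holds. Given a family of
at most $\kappa$ colourings of arities at most $n$, every canonisation of
a subfamily extends to a canonisation of the family.
\end{lemma}

\pf Let $\langle\pi_i:i\in I\rangle$ canonise the subfamily
$\langle c_i:i\in I\rangle$, where $I\subset\kappa$. Let
$\langle d_j:j\in I'\rangle$ be the remaining colourings. List $T$ as
$\langle u_\alpha:\alpha<\kappa\rangle$, without repetitions and with
nondecreasing lengths.

For $\beta<\kappa$, let the nodes $h_\beta(u_\alpha)$, $\alpha<\beta$,
realise $\langle u_\alpha:\alpha<\beta\rangle$ for $I\cap\beta$. Put
$$d^\beta_j(w_1,\dots,w_m)=d_j(h_\beta(w_1),\dots,h_\beta(w_m))$$
when the right side makes sense, and $0$ otherwise. Take a cluster point
$\langle d^*_j:j\in I'\rangle$ as $\beta$ varies, the coordinates being
the pairs $(j,\vec w)$. Let $\langle\rho_j:j\in I'\rangle$ canonise it. We
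claim that the $\pi_i$ and $\rho_j$ together canonise the whole family.

Let $J$ and $\langle t_\nu:\nu<\mu\rangle$ be given. Let the $w_\nu$
realise the $t_\nu$ for $J\cap I'$, with respect to the $d^*_j$ and
$\rho_j$. Their lengths increase, so they occur in our list in the order
of their indices. Choose $\beta$ such that $J\cap I\subset\beta$, all the
$w_\nu$ are listed before stage $\beta$, and $d^\beta_j$ agrees with
$d^*_j$ on all tuples of $w_\nu$'s for $j\in J\cap I'$.

The nodes $s_\nu=h_\beta(w_\nu)$ extend the $t_\nu$ and have increasing
lengths. They work for $J\cap I'$ by the choice of $\beta$. They work for
$J\cap I$ because a value of $\pi_i$ at a tuple of $t_\nu$'s is also its
value at the corresponding tuple of $w_\nu$'s. \eop

\subsection{Placing one node.}

We shall realise a sequence by fixing its nodes one after another. Each
node that is fixed becomes a parameter, and the later nodes are extended
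to accommodate it.

Let $c_i$, $i\in I$, be at most $\kappa$ colourings, of arities
$n_i\leq n$. For $k\leq n$ put
$$P_k=\{(i,\vec a\,):i\in I,\ n_i\geq k,\ \vec a\in T^{n_i-k}\},\qquad
P=\bigcup_{k\leq n}P_k.$$
Thus $p\in P_k$ is a colouring with all but its last $k$ arguments filled
in. If $p=(i,\vec a\,)\in P_{k+1}$ and $z\in T$, write $p\cat z$ for
$(i,\vec a\cat\langle z\rangle)\in P_k$.

\begin{lemma}\label{place}
Let $n\geq1$. Suppose $T$ forces that $\kappa$ is weakly compact and
$C_{n-1}$ holds. Then there are readings $\pi_p$ of arity $k$, for
$p\in P_k$ and $k\leq n$, with these properties.
\begin{description}
\item[ a ] If $p=(i,\vec a\,)\in P_0$, then $\pi_p=c_i(\vec a\,)$.
\item[ b ] Let $J\subset P$ be small, let $\gamma,\mu<\kappa$, and let $t$
and $t_\nu$, $\nu<\mu$, be nodes. There are $z\supset t$ with $|z|>\gamma$
and nodes $t'_\nu\supset t_\nu$ such that, for $k<n$, $p\in J\cap P_{k+1}$
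and $\nu_1<\dots<\nu_k$,
$$\pi_p(t,t_{\nu_1},\dots,t_{\nu_k})=\varepsilon\quad\Longrightarrow\quad
\pi_{p\cat z}(t'_{\nu_1},\dots,t'_{\nu_k})=\varepsilon.$$
\end{description}
\end{lemma}

\pf Write $P$ as an increasing union of small sets $P^\beta$,
$\beta<\kappa$. Let $\dot x$ name the generic branch through $T$. Clause
{\bf a} defines $\pi_p$ for $p\in P_0$. Suppose that $k<n$ and that the
earlier stages have defined $\pi_p$ for $p\in P_k$. Stage $k$ has three
steps.

\medskip\noindent
{\it Step 1: a colouring for each node.} For each $z\in T$, use
Fact~\ref{decide} to choose extensions $w^{z,k}$ of all the nodes $w$ with
$|w|\leq|z|$, so that
$$\pi_{p\cat z}(w_1^{z,k},\dots,w_k^{z,k})$$
is defined whenever $p\in P_{k+1}\cap P^{|z|}$ and $w_1,\dots,w_k$ are
distinct. If $k>0$, we also require $w^{z,k}\supset w^{z,k-1}$. Let
$d^z_p(w_1,\dots,w_k)$ be the displayed value. For all other
$p\in P_{k+1}$ and $\vec w\in T^k$, put $d^z_p(\vec w)=0$. So $d^z_p$ is a
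colouring of arity $k$, and its set of colours does not depend on $z$.

\medskip\noindent
{\it Step 2: the limit along the generic branch.} Choose names $\dot d_p$
and $\dot\rho_p$, for $p\in P_{k+1}$, such that the following are forced,
with $p$ ranging over $P_1\cup\dots\cup P_{k+1}$:
\begin{itemize}
\item $\langle\dot d_p\rangle_p$ is a cluster point of the families
$\langle d_p^{\dot x\rest\beta}\rangle_p$, $\beta<\kappa$;
\item $\langle\dot\rho_p\rangle_p$ canonises $\langle\dot d_p\rangle_p$.
\end{itemize}
The names chosen at earlier stages are kept. This is possible by
Lemmas~\ref{cluster} and~\ref{extend} in the generic extension, since all
the arities are at most $n-1$.

\medskip\noindent
{\it Step 3: the new readings.} For $p\in P_{k+1}$ define
$$\pi_p(t,\vec w)=\varepsilon\quad\mbox{iff}\quad
t\mbox{ forces }\dot\rho_p(\vec w)=\varepsilon.$$
Values persist when $t$ and $\vec w$ are extended. The domain is dense,
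because any $t$ has an extension that decides both an extension of
$\vec w$ in the domain of $\dot\rho_p$ and the value there. So $\pi_p$ is
a reading of arity $k+1$.

\medskip
It remains to verify {\bf b}. We may assume $J\cap P_0=\emptyset$. Let $x$
be a generic branch through $t$. In $V[x]$, let the nodes $w_\nu$ realise
the $t_\nu$ for $J$, with respect to the $d_p$ and $\rho_p$. They are
distinct, since their lengths increase. Choose $\beta$ above $\gamma$,
$|t|$ and all the $|w_\nu|$, such that $J\subset P^\beta$ and such that
$d_p^{x\rest\beta}$ agrees with $d_p$ on all tuples of $w_\nu$'s for
$p\in J$. Put $z=x\rest\beta$ and $t'_\nu=w_\nu^{z,n-1}$.

Suppose $p\in J\cap P_{k+1}$, $\nu_1<\dots<\nu_k$ and
$\pi_p(t,t_{\nu_1},\dots,t_{\nu_k})=\varepsilon$. Since $t\subset x$,
\begin{eqnarray*}
\varepsilon&=&\rho_p(t_{\nu_1},\dots,t_{\nu_k})
\ =\ d_p(w_{\nu_1},\dots,w_{\nu_k})\\
&=&d^z_p(w_{\nu_1},\dots,w_{\nu_k})
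\ =\ \pi_{p\cat z}(w^{z,k}_{\nu_1},\dots,w^{z,k}_{\nu_k}).
\end{eqnarray*}
As $t'_\nu\supset w^{z,k}_\nu$, this gives the required value. Forcing
with $T$ adds no small sequences, so $z$ and
$\langle t'_\nu:\nu<\mu\rangle$ belong to $V$. \eop

\subsection{Placing all the nodes.}

\begin{lemma}\label{all}
If readings $\pi_p$ satisfy {\bf a} and {\bf b}, then
$\langle\pi_{(i,\emptyset)}:i\in I\rangle$ canonises
$\langle c_i:i\in I\rangle$.
\end{lemma}

\pf Fix a small $J\subset I$ and $\langle t_\nu:\nu<\mu\rangle$. We build
nodes $s_\nu$, and nodes $t^\nu_\eta$ for $\nu\leq\eta<\mu$. The
$t^\nu_\eta$ increase with $\nu$, starting from $t^0_\eta=t_\eta$, and we
take unions at limit $\nu$. We maintain the following for $\nu\leq\mu$.

\begin{quote}
$(*)_\nu$ \ Suppose $i\in J$, $l+k=n_i$, and
$\xi_1<\dots<\xi_l<\nu\leq\eta_1<\dots<\eta_k<\mu$. If
$\pi_{(i,\emptyset)}(t_{\xi_1},\dots,t_{\xi_l},t_{\eta_1},\dots,t_{\eta_k})
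=\varepsilon$, then
$$\pi_{(i,\langle s_{\xi_1},\dots,s_{\xi_l}\rangle)}
(t^\nu_{\eta_1},\dots,t^\nu_{\eta_k})=\varepsilon.$$
\end{quote}

The statement $(*)_0$ is trivial. At stage $\nu<\mu$, apply {\bf b} to the
node $t^\nu_\nu$, the sequence $\langle t^\nu_\eta:\nu<\eta<\mu\rangle$,
the ordinal $\sup_{\xi<\nu}|s_\xi|$, and the set of all
$(i,\vec a\,)\in P$ with $i\in J$ and $\vec a$ drawn from
$\{s_\xi:\xi<\nu\}$. Call the resulting nodes $s_\nu$ and
$t^{\nu+1}_\eta$.

An instance of $(*)_{\nu+1}$ with $\xi_l=\nu$ follows from {\bf b} and the
instance of $(*)_\nu$ in which $\nu$ is the first of the $\eta$'s. Every
other instance, at a successor or a limit stage, follows from an earlier
one because readings keep their values under extension. Finally, $(*)_\mu$
and {\bf a} say that the $s_\nu$ realise the $t_\nu$. \eop

\noindent
{\bf Proof of Theorem~\ref{main}, i implies ii:} By hypothesis $T$ forces
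that $\kappa$ is weakly compact. We show by induction that $T$ forces
$C_n$. Suppose it forces $C_{n-1}$, and let $x$ be generic. Since
$T\times T$ is equivalent to $T$, any further $T$-generic extension of
$V[x]$ is a $T$-generic extension of $V$. So the hypothesis of
Lemma~\ref{place} holds in $V[x]$, and Lemma~\ref{all} gives $C_n$ there.
This completes the induction. The hypothesis of Lemma~\ref{place}
therefore holds in $V$ for every $n\geq1$, and Lemma~\ref{all} gives $C_n$
in $V$. \eop

\noindent
{\bf Remark:} The argument of this section also works for $\kappa=\omega$,
where Lemma~\ref{cluster} is K\"onig's lemma and holds in every model.

\section{Partitions of Trees.}

In this section $\kappa$ is Cohen-indestructible.

\subsection{Strong subtrees.}

A {\bf strong subtree} of $T$ is a set
$S=\bigcup_{\delta<\kappa}S(\delta)$, with
$S(\delta)\subset T(\alpha_\delta)$ for an increasing sequence of levels
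$\alpha_\delta$, such that
\begin{itemize}
\item $S(0)$ has one element;
\item $S(\delta+1)$ consists of exactly one extension of each immediate
successor in $T$ of a node of $S(\delta)$;
\item for limit $\delta$, $S(\delta)$ consists of exactly one extension of
the union of each branch through the earlier levels of $S$.
\end{itemize}

We first arrange for realisations to lie on a single level.

\begin{lemma}\label{level}
For any family of at most $\kappa$ colourings of bounded arity there are
readings as in Definition~\ref{canon}, except that the nodes $s_\nu$ all
have the same length. This length may be taken arbitrarily large.
\end{lemma}

\pf For $|w|\leq\alpha$ choose an extension $w^\alpha\in T(\alpha)$. Put
$d^\alpha_i(w_1,\dots,w_m)=c_i(w_1^\alpha,\dots,w_m^\alpha)$, or $0$ if
some $w_k$ is too long. Let $\langle d_i\rangle$ be a cluster point, and
let $\langle\pi_i\rangle$ canonise it. Given $J$ and the $t_\nu$, realise
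them by nodes $w_\nu$ with respect to the $d_i$. For unboundedly many
$\alpha$, the colourings $d_i^\alpha$ and $d_i$ agree on all tuples of
$w_\nu$'s for $i\in J$. For any large such $\alpha$, take
$s_\nu=w_\nu^\alpha$. \eop

\begin{theorem}\label{subtree}
Let $c_i$, $i\in I$, be at most $\kappa$ colourings of $T$ of bounded
arity. Let $J(\alpha)\subset I$ be small for each $\alpha<\kappa$. There
are a strong subtree $S$, with $\alpha_0=0$ and $\alpha_1\geq\omega$, and
well-orderings $\prec_\zeta$ of its levels $S(\zeta)$, with the following
property.

Fix $\delta<\kappa$ and $i\in J(\alpha_\delta)$. Consider the
$\prec_\zeta$-increasing tuples from levels $S(\zeta)$, $\zeta>\delta$,
whose restrictions to $\alpha_\delta+1$ are pairwise distinct. On these
tuples, $c_i$ depends only on the tuple of restrictions.

Moreover, we can have $s\prec_\zeta s'$ whenever $s(0)<s'(0)$.
\end{theorem}

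\pf Take readings $\pi_i$ from Lemma~\ref{level}, and let
$S(0)=\{\emptyset\}$. At stage $\zeta>0$ we define a small set of pairwise
incomparable stems. If $\zeta=\delta+1$, extend each immediate successor
$u$ of a node of $S(\delta)$ to a stem $u^*$. By Fact~\ref{decide}, we can
do so in such a way that $\pi_i$ is defined at all tuples of distinct
stems for $i\in J(\alpha_\delta)$. If $\zeta$ is a limit, the stems are
the unions of the branches through the earlier levels.

Well-order the stems, comparing first their values at $0$. Realise the
resulting sequence for $\bigcup_{\delta<\zeta}J(\alpha_\delta)$ on an
infinite level $\alpha_\zeta$ above all the earlier ones. This defines
$S(\zeta)$ and $\prec_\zeta$.

Now let $\vec s$ be a tuple as in the statement, with restrictions
$u_1,\dots,u_m$. The stems from which $\vec s$ was obtained extend
$u_1^*,\dots,u_m^*$. Hence $c_i(\vec s\,)=\pi_i(u_1^*,\dots,u_m^*)$. \eop

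\begin{corollary}[Tail cone theorem]\label{product}
Let $T_0,\dots,T_{d-1}$ be trees, where $1\leq d<\omega$. For $i<\kappa$
let
$$c_i:\bigcup_{\alpha<\kappa}T_0(\alpha)\times\dots\times T_{d-1}(\alpha)
\to\sigma_i,\qquad\sigma_i<\kappa.$$
There are strong subtrees $S_k\subset T_k$ with the same levels such that,
for $\zeta>i$, the value of $c_i$ at a tuple in $\prod_{k<d}S_k(\zeta)$
equals its value at the tuple of predecessors in $\prod_{k<d}S_k(i+1)$.
Moreover, $c_0$ is constant on
$\bigcup_{\zeta<\kappa}\prod_{k<d}S_k(\zeta)$.
\end{corollary}

\pf Let $T=\{\emptyset\}\cup\{\langle k\rangle\cat t:k<d,\ t\in T_k\}$.
Prefixing one term does not change an infinite length. So we may regard
$c_i$ as a colouring of arity $d$ on $T$, with value $0$ at the tuples to
which it does not apply. Apply Theorem~\ref{subtree} with
$J(\alpha)=\alpha+1$, and put $S_k=\{t:\langle k\rangle\cat t\in S\}$.

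A tuple with its $k$-th node above $\langle k\rangle$ is increasing, and
its restrictions to any nonzero length are distinct. Since
$i\in J(\alpha_i)$, the value of $c_i$ at such a tuple is determined by
its predecessors in $S(i+1)$, and these lie no higher than level $i+1$ of
the $S_k$. Finally, $S(1)$ contains just one such tuple. \eop

The last clause of the corollary is the ordinary Halpern--L\"auchli
theorem at $\kappa$.

\subsection{Saturated orders and graphs.}

A strong subtree of $\bin$ is the range of a canonical isomorphism $e$
from $\bin$. This map preserves meets and comparisons of lengths, and
satisfies $e(s\cat j)\supset e(s)\cat j$.

\begin{theorem}\label{finite}
For each $n$ there is $N(n)<\omega$ such that every colouring of the
$n$-element subsets of $\bin$ with fewer than $\kappa$ colours takes at
most $N(n)$ values on some strong subtree.
\end{theorem}

\pf For finite nonempty $a\subset\bin$, let $L(a)$ be the set of lengths
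of the meets $s\wedge t$ with $s,t\in a$, allowing $s=t$. Let $A_m$ be the
family of those $a$ with $|a|\leq n$ and $|L(a)|\leq m$. Every $n$-element
set belongs to $A_{2n}$. By induction on $m\geq1$ we find a finite bound
$N_m$ for colourings of $A_m$.

The members of $A_1$ are singletons, so $N_1=1$ by
Corollary~\ref{product}.

Let $c$ colour $A_{m+1}$. For finite $b\subset\bin$ and $1\leq r\leq n$,
put
$$c_{b,r}(s_1,\dots,s_r)=c(b\cup\{s_1,\dots,s_r\}),$$
or $0$ if this is undefined. Apply Theorem~\ref{subtree}, letting
$J(\alpha)$ consist of the pairs $(b,r)$ with $b\subset2^{\leq\alpha}$.
Identify the resulting subtree with $\bin$.

Suppose $a\in A_{m+1}$ is not a singleton, and let $\delta<\zeta$ be the
two largest members of $L(a)$. Write $a=b\cup\{s_1,\dots,s_r\}$, where the
nodes of $b$ have length at most $\delta$, and
$s_1\prec_\zeta\dots\prec_\zeta s_r$ have length $\zeta$. The nodes
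$s_k\rest(\delta+1)$ are distinct. So $c(a)$ is determined by $b$ and the
sequence $\langle s_k\rest(\delta+1):1\leq k\leq r\rangle$. Put
$$a^-=b\cup\{s_k\rest\delta:1\leq k\leq r\}.$$
Then $L(a^-)\subset L(a)\setminus\{\zeta\}$, so $a^-\in A_m$. Given $a^-$,
there are at most $K=2^n(2n+1)^n$ possibilities for $b$ and that sequence.
Consequently, for $a'\in A_m$, the set
$$c'(a')=\{c(a')\}\cup\{c(a):a^-=a'\}$$
has at most $K+1$ elements.

The colouring $c'$ has fewer than $\kappa$ values, so it takes at most
$N_m$ values on some strong subtree $S'$. If $a\subset S'$ is not a
singleton, then the members of $L(a)$ are levels of $S'$, and hence
$a^-\subset S'$. Therefore $c$ takes at most $(K+1)N_m$ values on $S'$.
Since a strong subtree of a strong subtree is strong, we are done. \eop

We represent $\QQ_\kappa$ in the standard way by $\bin$. Distinct nodes
are compared at the length of their meet, where a missing value counts as
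$1/2$.

\begin{corollary}\label{degrees}
For all $n<\omega$ and $\sigma<\kappa$,
$$\QQ_\kappa\to(\QQ_\kappa)^n_{\sigma,N(n)}\qquad\mbox{and}\qquad
R_\kappa\to(R_\kappa)^n_{\sigma,N(n)}.$$
\end{corollary}

\pf The canonical isomorphisms preserve the order of $\QQ_\kappa$, so
every strong subtree is a copy of it. They also preserve the graph $G$ on
$\bin$ in which nodes $s,t$ with $|s|<|t|$ are adjacent iff $t(|s|)=1$,
and nodes of equal length are never adjacent. Every graph on $\kappa$
embeds in $G$: send $\alpha$ to the node of length $\alpha$ that records
its neighbours below $\alpha$. Conversely, $G$ embeds in $R_\kappa$. So
restrict a colouring of $R_\kappa$ to a copy of $G$, apply
Theorem~\ref{finite}, and take a copy of $R_\kappa$ inside the subtree.
\eop

For pairs, Lemma~\ref{place} gives the exact value. It cannot be lowered,
by Sierpi\'nski's colouring.

\begin{theorem}\label{pairs}
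$\QQ_\kappa\to(\QQ_\kappa)^2_{\sigma,2}$ for every $\sigma<\kappa$.
\end{theorem}

\pf Regard the colouring as a symmetric function $c$ on $(\bin)^2$.
Lemma~\ref{place} gives a binary reading $\pi$, and a unary reading
$\pi_z$ for each first argument $z$.

Say that $t$ {\it admits\/} $(\varepsilon_0,\varepsilon_1)$ if it has
incomparable extensions $l<r$ with $\pi(l,r)=\varepsilon_0$ and
$\pi(r,l)=\varepsilon_1$. Every node admits some pair. There are a node
$t^*$ and a pair $(\varepsilon_0,\varepsilon_1)$ admitted by all
extensions of $t^*$. Otherwise we could exclude the pairs one at a time
along a small chain, and its union would admit none.

We construct points $z_u$, for $u\in\bin$. At each moment we keep a small
set of pairwise incomparable {\it live\/} nodes extending $t^*$, such that
\begin{itemize}
\item $\pi(l,r)=\varepsilon_0$ and $\pi(r,l)=\varepsilon_1$ for live
$l<r$;
\item $\pi_z(w)\in\{\varepsilon_0,\varepsilon_1\}$ for live $w$ and every
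point $z$ already constructed.
\end{itemize}
At the start of stage $\delta$ the live nodes are $t_u$, $u\in2^\delta$.
We begin with $t_\emptyset=t^*$ and take unions along branches at limit
stages. Splitting twice, replace each $t_u$ by three incomparable
extensions $t_{u\cat0}<m_u<t_{u\cat1}$ that preserve the first
requirement.

Now go through the $u\in2^\delta$ one at a time, again taking unions at
limits. Apply Lemma~\ref{place}{\bf b} to $m_u$ and the other live nodes,
for $\pi$ and all the $\pi_z$ with $z$ already constructed. We obtain
$z_u\supset m_u$. Discard $m_u$, and replace the other live nodes by the
extensions provided. The lemma shows that
$c(z,z_u)\in\{\varepsilon_0,\varepsilon_1\}$ for every earlier point $z$,
and that the second requirement holds for $z_u$.

Extending incomparable nodes does not change their order. So
$u\mapsto z_u$ is order preserving, and its range is the required copy.
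\eop

\section{How strong are these partition theorems?}
\subsection{Failure in $L$.}

No large cardinal property implies the conditions of Theorem~\ref{main},
because after any nontrivial small forcing $\CC$ destroys weak compactness
[Ham 98]. Hajnal and Komj\'ath [HaKo 97] showed that the order relation
can be made to fail by forcing. In $L$, the conclusions themselves fail.
As in Hamkins's argument, the obstacle is that an end extension would have
to contain a generic object in its inner model.

\begin{theorem}\label{inL}
Assume $V=L$. At every inaccessible $\kappa$, the tail cone theorem fails
for $d=1$, and $\QQ_\kappa\not\to(\QQ_\kappa)^2_{4,2}$.
\end{theorem}

\pf List the formulas with one free variable and parameters in $L_\kappa$
as $\langle\varphi_i:i<\kappa\rangle$. For $s\in\bin$, let $c_i(s)$ be the
truth value of $\varphi_i(s)$ in $L_\kappa$. We shall use
Lemma~\ref{types} in extensions by $<\!\kappa$-closed forcing. There
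$V_\kappa$ is still $L_\kappa$, and a transitive elementary extension of
$L_\kappa$ is some $L_\gamma$.

Suppose $S$ is a strong subtree as in Corollary~\ref{product} for these
colourings. Force with $S$, obtaining a branch $x\not\in L$. Each $c_i$ is
eventually constant on the nodes of $S$ that lie on $x$. The eventual
values define a complete type whose small subsets are realised in
$L_\kappa$. This type is realised by some $a$ in some $L_\gamma$, and then
$x=a\rest\kappa\in L$, a contradiction.

For the second assertion, put $p(s)=\langle c_i(s):i<\kappa\rangle$. The
map $p$ is injective. Let $s<'t$ mean that $p(s)$ lexicographically
precedes $p(t)$, and let $\prec$ well-order $\QQ_\kappa$ in type $\kappa$.
Colour a pair $s<t$ by the truth values of $s\prec t$ and $s<'t$.

Suppose that a copy $X$ of $\QQ_\kappa$ has only two colours. Both truth
values of $s\prec t$ occur on $X$, so the second truth value is a function
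of the first. Hence, on $X$, the order $<'$ is $\prec$, or $<$, or the
reverse of one of these. Observe that for each $\beta<\kappa$, the map
$s\mapsto p(s)\rest\beta$ divides $X$ into a small number of $<'$-convex
classes.

If $<'$ is $\prec$ or its reverse, then each $c_i$ is constant on all but
a small part of $X$. This fails for the formula $v<t$ with $t\in X$.

So the classes are $<$-convex. Force with the intervals $(s,t)$ of $X$,
ordered by inclusion. By saturation this forcing is $<\!\kappa$-closed.
Each interval has size $\kappa$, so it has a subinterval on which
$p(\cdot)\rest\beta$ is constant. The generic filter therefore determines
a complete type whose small subsets are realised in $L_\kappa$. Let
$a\in L_\gamma$ realise it. Then $\{t\in X:L_\gamma\models t<a\}$ belongs
to $L$. But this set is the lower half of the generic cut in $X$, which by
density is not in $L$. \eop

\subsection{Consistency strength.}

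We use three known results.

\begin{fact}[{see [Ku 78], [Cu 10]}]\label{easton}
Let $\kappa$ be weakly compact, and assume GCH. The reverse Easton
iteration that adds one Cohen subset to each inaccessible
$\alpha\leq\kappa$ preserves GCH and the weak compactness of $\kappa$. If
$\kappa$ is measurable, it remains so.
\end{fact}

Since $\CC\times\CC$ is equivalent to $\CC$, the cardinal $\kappa$ is
Cohen-indestructible in that extension.

\begin{fact}[{[Ham 01]}]\label{hamkins}
If $\kappa$ is unfoldable, there is a forcing extension in which $\kappa$
is unfoldable and remains so after Cohen subsets of $\kappa$ are added.
\end{fact}

\begin{fact}[{[To 87]; see also [To 07]}]\label{todor}
If a regular uncountable $\kappa$ is not weakly compact in $L$, there is a
function $[\kappa]^2\to\omega$ that takes infinitely many values on
$[X]^2$ for every $X\subset\kappa$ of size $\kappa$.
\end{fact}

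\begin{theorem}\label{equicon}
The following are equiconsistent over ZFC.
\begin{description}
\item[ i ] There is a weakly compact cardinal.
\item[ ii ] GCH holds, and there is an inaccessible at which all the
conclusions of Section 3 hold.
\item[ iii ] The tail cone theorem for $d=1$ holds at some inaccessible.
\item[ iv ] There are an inaccessible $\kappa$ and $N<\omega$ such that
$\QQ_\kappa\to(\QQ_\kappa)^2_{\omega,N}$ or
$R_\kappa\to(R_\kappa)^2_{\omega,N}$.
\end{description}
Furthermore, the conclusions of Section 3 can be forced at any unfoldable
cardinal while keeping it unfoldable. Their holding at a measurable
cardinal, together with GCH, is equiconsistent with a measurable cardinal.
\end{theorem}

\pf Given {\bf i}, pass to $L$ and apply Fact~\ref{easton} to obtain {\bf
ii}. Clearly {\bf ii} implies {\bf iii} and {\bf iv}. By
Fact~\ref{todor}, a cardinal as in {\bf iv} is weakly compact in $L$.

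A cardinal as in {\bf iii} has the tree property. Indeed, given a
$\kappa$-tree, choose a node $b_\alpha$ on each level $\alpha$. For
$s\in\bin$ with $|s|\geq i$, let $c_i(s)$ be the predecessor of $b_{|s|}$
on level $i$. Along any branch of the strong subtree provided, each $c_i$
is eventually constant, and the eventual values form a cofinal branch.

The assertion about unfoldable cardinals follows from
Fact~\ref{hamkins}. For the one about measurable cardinals, apply
Fact~\ref{easton} over $L[U]$. \eop

The proof of Theorem~\ref{inL} uses $\kappa$ colourings in its first part
and the exact value $2$ in its second. It leaves two weaker statements
undecided.

\begin{question}
In $L$, does the Halpern--L\"auchli theorem for two trees and a single
colouring hold at weakly compact cardinals?
\end{question}

\begin{question}
In $L$, can $\QQ_\kappa\to(\QQ_\kappa)^2_{\omega,N}$ hold for an
inaccessible $\kappa$ and some finite $N$?
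\end{question}

\bigskip\noindent
{\Large\bf References.}
\begin{description}
\item[(Cu 10)] {\sc Cummings, J.} {\it Iterated forcing and elementary
embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.
\item[(DoHa 17)] {\sc Dobrinen, N., Hathaway, D.} {\it The
Halpern--L\"auchli theorem at a measurable cardinal}, J. Symbolic Logic
82, 2017.
\item[(DoSh 22)] {\sc Dobrinen, N., Shelah, S.} {\it The
Halpern--L\"auchli theorem at singular cardinals and failures of weak
versions}, arXiv:2209.11226.
\item[(DzLaMi 09a)] {\sc D\v zamonja, M., Larson, J., Mitchell, W.} {\it A
partition theorem for a large dense linear order}, Israel J. Math. 171,
2009.
\item[(DzLaMi 09b)] {\sc D\v zamonja, M., Larson, J., Mitchell, W.} {\it
Partitions of large Rado graphs}, Arch. Math. Logic 48, 2009.
\item[(HaKo 97)] {\sc Hajnal, A., Komj\'ath, P.} {\it A strongly
non-Ramsey order type}, Combinatorica 17, 1997.
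\item[(HaLa 66)] {\sc Halpern, J.D., L\"auchli, H.} {\it A partition
theorem}, Trans. Amer. Math. Soc. 124, 1966.
\item[(Ham 98)] {\sc Hamkins, J.D.} {\it Small forcing makes any cardinal
superdestructible}, J. Symbolic Logic 63, 1998.
\item[(Ham 01)] {\sc Hamkins, J.D.} {\it Unfoldable cardinals and the
GCH}, J. Symbolic Logic 66, 2001; arXiv:math/9909029.
\item[(KeSi 71)] {\sc Keisler, H.J., Silver, J.} {\it End extensions of
models of set theory}, Proc. Symp. Pure Math. 13, Part I, 177--187.
\item[(Ku 78)] {\sc Kunen, K.} {\it Saturated ideals}, J. Symbolic Logic
43, 1978.
\item[(Mi 79)] {\sc Milliken, K.} {\it A Ramsey theorem for trees}, J.
Combin. Theory Ser. A 26, 1979.
\item[(Sh 91)] {\sc Shelah, S.} {\it Strong partition relations below the
power set: consistency; was Sierpi\'nski right? II}, Sets, Graphs and
Numbers (Budapest, 1991), Colloq. Math. Soc. J\'anos Bolyai 60.
\item[(To 87)] {\sc Todorcevic, S.} {\it Partitioning pairs of countable
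ordinals}, Acta Math. 159, 1987.
\item[(To 07)] {\sc Todorcevic, S.} {\it Walks on Ordinals and Their
Characteristics}, Birkh\"auser, 2007.
\item[(Vi 98)] {\sc Villaveces, A.} {\it Chains of end elementary
extensions of models of set theory}, J. Symbolic Logic 63, 1998;
arXiv:math/9611209.
\item[(Zh 19)] {\sc Zhang, J.} {\it A tail cone version of the
Halpern--L\"auchli theorem at a large cardinal}, J. Symbolic Logic 84,
2019.
\end{description}
\end{document}
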